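\documentclass[aps,twocolumn,prl]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hom}{\operatorname{hom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Clique Counts and Betti Numbers from the Emission of a Polaritonic Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polaritonic features have helped neural networks count triangles in small planar point clouds, with about 90\% accuracy in simulations. It has remained unclear what these features can contain, and when nonlinearity is needed. In this Letter, we answer both questions for a mean-field lattice that is coupled according to a graph, probed by speckle pulses, and read by a single detector. We prove that the mean emission up to order $r$ in the probe power determines exactly the homomorphism counts of connected Eulerian patterns with at most $r$ independent cycles. It follows that the emission identifies every graph up to isomorphism, and that all Betti numbers are exact linear readouts. The number of $k$-cliques becomes available precisely at order $k(\lfloor k/2\rfloor-1)+1$. Linear optics therefore suffices for triangles, while four-cliques require fifth order. For fixed $k$, we also construct pulse sequences that return the exact count with high probability from polynomially many noisy shots.
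\end{abstract}

\maketitle

\textit{Introduction.---}Machine learning (ML) on relational data is only as good as the features it receives. If two graphs give the same features, no amount of training will separate them. The Weisfeiler--Leman (WL) tests are the usual scale for this limitation, and each fixed level fails on some pair of graphs~\cite{cfi}. This motivates features produced by physical dynamics.

Exciton-polaritons are attractive for this purpose, since they combine fast optical propagation with a strong nonlinearity~\cite{carusotto}. Wang, Scali, and Kyriienko~\cite{source} embedded point clouds in the pump profile of a condensate and passed the simulated photoluminescence (PL) to a convolutional neural network (CNN). For clouds with zero, one, or two triangles, the accuracy rose from 35\% to about 90\%. However, linear photonic features did better than polaritonic ones in two of their three tasks. A subsequent study placed the graph in the couplings of a linear lattice and improved molecular benchmarks~\cite{wang}. The evidence in both works is numerical.

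So far, guarantees have come mainly from quantum proposals. Interacting walks and quantum positional encodings separate families of strongly regular graphs~\cite{gamble,thabet}. Quantum graph networks match the set-based $j$-WL test for $2\le j\le4$~\cite{raj}. Ising dynamics separates all connected graphs, given a generic initial state from a graph-dependent symmetry sector, with a shot count set by an instance-dependent gap~\cite{djellabi}. Gaussian boson sampling provides complete invariants through photon-number-resolving detection~\cite{bradler}, and has been used to find cliques for topological analysis~\cite{yu}.

In this Letter, we show that classical light in a static nonlinear lattice already provides complete invariants, with no spatial resolution in the detector. First, we characterize the information present at each order of the response. Second, we derive exact readouts for Betti numbers and a sharp threshold for cliques of every size. Third, we bound the number of shots for worst-case graphs. All results are analytical, with proofs in the Supplemental Material (SM).

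\textit{Model: point cloud and graph analysis.---}Let $G$ be a simple graph with $n$ vertices, adjacency matrix $A$, and maximum degree at most $d$. A point cloud defines such a graph by joining points closer than a filtration distance. We write $C_k(G)$ for the number of $k$-cliques, and $\beta_j(G)$ for the real Betti numbers of the complex whose simplices are the cliques. Planarity is not assumed.

A \textit{pattern} $H$ is a connected multigraph without self-loops. Its homomorphism count is~\cite{lovasz}
\begin{equation}
\Hom(H,G)=\sum_{\sigma:V(H)\to V(G)}\ \prod_{uw\in E(H)}A_{\sigma(u)\sigma(w)} .
\end{equation}
Repeating an edge of $H$ leaves this count unchanged, and $\Hom(K_k,G)=k!\,C_k(G)$. A pattern is \textit{Eulerian} if all its degrees are even. Its \textit{rank} is the number of independent cycles, $|E(H)|-|V(H)|+1$. We denote by $\mathcal{E}_r$ the set of Eulerian patterns of rank at most $r$.

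\textit{Model: polaritonic lattices.---}We assign one polariton mode to each vertex. The dynamics follows the tight-binding form of the Gross--Pitaevskii and reservoir equations~\cite{wouters,source}, with a resonant probe added ($\hbar=1$):
\begin{align}
\dot\psi_v={}&iJ(A\psi)_v-i\Big[\alpha|\psi_v|^2+g\Big(\mathcal{N}_v+\frac{\eta P}{\Gamma}\Big)\Big]\psi_v\nonumber\\
&+\tfrac12(R\mathcal{N}_v-\gamma)\psi_v+\varepsilon\sum_j f_j(t)\,\xi_{j,v},\label{gpe}\\
\dot{\mathcal{N}}_v={}&P-(\Gamma+R|\psi_v|^2)\,\mathcal{N}_v .\label{res}
\end{align}
Here $J$ is the real hopping rate, and $\alpha$ and $g$ are the polariton-polariton and polariton-reservoir interactions. The decay rates are $\gamma>0$ and $\Gamma>0$, the scattering rate is $R$, the dark-exciton ratio is $\eta$, and $P$ is a uniform nonresonant pump. The lattice starts empty.

Each of finitely many probe beams has an envelope $f_j(t)$ and a speckle mask $\xi_j$. The entries $\xi_{j,v}$ are independent standard complex Gaussians, drawn afresh for each shot. We record the total intensity at a time $t_{\rm f}$ and expand it in the probe power,
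\begin{equation}
I=\sum_v|\psi_v(t_{\rm f})|^2=\sum_{r\ge1}\varepsilon^{2r}I_r,\qquad \mathcal{R}_r(G)=\E\,I_r .
\end{equation}
We call the mask average $\mathcal{R}_r$ a \textit{response of order} $r$. A \textit{setting} is a choice of envelopes and of $t_{\rm f}$, and the same settings are used for every graph in a dataset. When $P=0$ and the probe stops at $t_{\rm f}$, $I$ is the time-integrated PL emitted afterwards.

\textit{Model: linear photonics.---}The reference case is $\alpha=R=0$, where only $\mathcal{R}_1$ is nonzero. For $P=0$, send two short pulses with the same mask, amplitudes $\varepsilon$ and $\pm i\varepsilon$, and delay $t$. With $x=Jt$, the mean intensities just after the second pulse obey
\begin{equation}
\bar I_+-\bar I_-=4\varepsilon^2e^{-\gamma t/2}\tr\sin(xA).
\end{equation}
The identities $\tr A=0$ and $\tr A^3=6C_3$, together with $\|A\|\le d$ and $\tr A^2\le nd$, give
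\begin{equation}
\big|x^{-3}\tr\sin(xA)+C_3\big|\le nd^4x^2/120 .
\end{equation}
For 14 points on a triangular mesh, as in Ref.~\cite{source}, the right side is below $1/4$ at $x=0.04$. Two mean intensities then determine the triangle count by rounding. A task that tests the nonlinearity must go beyond triangles.

\textit{Results.---}Our main result identifies the content of every response order.

\begin{theorem}\label{main}
Let $\mathcal{D}$ be any finite set of graphs, and let $r\ge1$.

(a) On $\mathcal{D}$, every response of order $r$ is a linear combination of the counts $\Hom(H,\cdot)$ with $H\in\mathcal{E}_r$. This holds even if $J$ and $P$ are modulated in time, uniformly in space.

(b) Let $P=0$, and let $J\ne0$ and $\alpha\ne0$ be constant. For each $H\in\mathcal{E}_r$ there are finitely many settings $s$, orders $r_s\le r$, and real weights $w_s$ such that
\begin{equation}
\Hom(H,G)=\sum_s w_s\,\mathcal{R}^{(s)}_{r_s}(G)\quad\text{for all }G\in\mathcal{D}.
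\end{equation}
\end{theorem}

The mechanism is as follows. Hopping and four-wave mixing grow trees inside the graph. Averaging over the speckle joins the ends of a tree in pairs, and each pair closes at most one cycle. Phase symmetry makes all degrees even. The harder part is to isolate a single pattern when the lattice cannot be switched. We do this with pulses that have spectral notches at the eigenfrequencies of the dataset. Such a pulse leaves no linear excitation behind, but it mixes the fields that are already present. Loss keeps the mixing frequencies away from the notches, so the two can be set independently.

Call a graph invariant \textit{additive} if its value on a disjoint union is the sum of its values on the parts. All Betti numbers and clique counts are additive.

\begin{corollary}\label{betti}
Let $n\ge2$. On graphs with at most $n$ vertices, every additive invariant is an exact linear combination of responses of order at most $n(n-1)/2$. Any two non-isomorphic graphs in this set differ in one of these responses.
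\end{corollary}

Thus a linear readout can replace the CNN and make no errors, and no level of the WL hierarchy bounds the features. For cliques we find the exact order required.

\begin{corollary}\label{clique}
For $k\ge3$, let
\begin{equation}
r_k=k\big(\lfloor k/2\rfloor-1\big)+1 .
\end{equation}
On any finite dataset, $C_k$ is an exact linear combination of responses of order at most $r_k$. For each $k\ge4$, there are two graphs on $k2^{k-2}$ vertices whose mean PL agrees at every site, in every setting, at all orders below $r_k$. One has $2^{(k-1)(k-2)/2}$ cliques of size $k$, and the other has none. Their Betti numbers also differ.
\end{corollary}

Below $r_k$, no classifier acting on mean PL images can do better than chance on this pair. Table~\ref{tab} lists the first thresholds. For $k=4$ the pair consists of the $4\times4$ rook graph and the Shrikhande graph, with $\beta_1=9$ and $\beta_1=2$. The prediction for these 16-site lattices is that their mean emission agrees through order $\varepsilon^8$ for all pulse shapes, and differs at order $\varepsilon^{10}$ for suitable ones.

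\begin{table}[b]
\caption{\label{tab}Lowest order in the probe power that determines the number of $k$-cliques. A linear lattice reaches order 1 only.}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Clique size $k$ & 3 & 4 & 5 & 6 & 7 & 8\\
\colrule
Order $r_k$ & 1 & 5 & 6 & 13 & 15 & 25
\end{tabular}
\end{ruledtabular}
\end{table}

These statements concern exact Taylor coefficients. Our last result uses finitely many shots at finite power. It employs instantaneous pulses and phase-only masks, with $\xi_{j,v}$ independent and uniform on the unit circle. Each shot may carry independent, centered, sub-Gaussian detector noise with variance proxy $O(n)$.

\begin{theorem}\label{shots}
Let $P=0$, let $J,\alpha\neq0$ be constant, and fix $\zeta\in(0,1)$. Each task below is solved by a weighted sum of measured intensities, with a number of settings independent of $n$. The success probability is at least $1-\delta$ for every input graph.

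(a) For fixed $k$, rounding the sum gives $C_k$ exactly, using $\mathrm{poly}(n)\ln(2/\delta)$ shots. For fixed $k$ and $d$, it suffices to use $O(n^{1+\zeta}\ln(2/\delta))$ shots.

(b) For fixed $j$ and $d$, the sum gives $\beta_j$ to within $\zeta n$, using $O(1+n^{-1}\ln(2/\delta))$ shots.
\end{theorem}

In case (b) the lattice self-averages, and one shot per setting is enough for large clouds.

\textit{Discussion.---}Theorem~\ref{main} gives the nonlinearity a definite role. The set $\mathcal{E}_1$ contains only cycles and the single vertex, so the mean total emission of a linear lattice determines the adjacency spectrum and nothing more. Each further order adds one independent cycle to the visible patterns. This is consistent with the good performance of linear features on the triangle tasks of Ref.~\cite{source}, and it identifies tasks on which they must fail. Compared with the complete invariants of Refs.~\cite{djellabi,bradler}, we need no graph-dependent state, nonclassical light, or photon-number resolution. We also obtain the target counts directly, with a sharp order and worst-case shot bounds.

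The scope of these results is limited in several ways. We treat identical tight-binding sites at mean-field level, with the graph stored in the couplings as in Ref.~\cite{wang}. We make no claim about the accuracy of the continuum pump encoding of Ref.~\cite{source}, or about its asymmetry task. General graphs need nonplanar couplings. The lower bound concerns intensities averaged over Gaussian speckle, and does not cover single-shot images. The pulses in Theorem~\ref{main}(b) depend on the dataset, and we do not bound their weights. Theorem~\ref{shots} removes both issues at the price of a higher response order, and its constants grow quickly with $k$ and $1/\zeta$. We claim no speedup over digital algorithms.

\textit{Conclusions.---}We have determined, order by order, what the mean emission of a speckle-driven polaritonic lattice reveals about a graph. The emission is a complete invariant, and it yields all clique counts and Betti numbers through a linear readout. The thresholds $r_k$ separate linear from nonlinear photonic features, and the first separation can be tested on two 16-site lattices.

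\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{SUPPLEMENTAL MATERIAL}

We write $\phi=\bar\psi$ and treat it as an independent variable. Products of vectors are entrywise. Diagram expansions for randomly forced equations go back to Wyld~\cite{wyld}. Extracting multilinear responses is standard in spectroscopy and inverse problems~\cite{mukamel,klu}. Generating new directions by commutators with constant fields comes from geometric control~\cite{jk}.

\section{Patterns present in the response}

Here we prove Theorem~\ref{main}(a). A \textit{tree term} is a rooted tree whose nodes carry factors $\xi_j$ or $\bar\xi_j$. Its value at a site $v$ is a sum over all maps from nodes to sites that send the root to $v$. Each summand is the product of the mask factors and of $A$ over the edges. The parity of a node is the parity of its degree plus its number of mask factors. A term is \textit{even} if all nodes are even, and \textit{odd} if only the root is odd.

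We claim that the $\varepsilon^m$ coefficients of $\psi$ and $\phi$ are absolutely convergent series of odd terms with $m$ mask factors, and those of $\mathcal{N}$ are such series of even terms. The scalar coefficients do not depend on the graph.

At $m=0$ we have $\psi=\phi=0$, and $\mathcal{N}$ is uniform. At each higher order, Eqs.~\eqref{gpe} and \eqref{res} are linear. Their sources are the probe and products of lower orders. The propagators of $\psi$ and $\phi$ are scalars times $\exp(\pm iA\int J\,dt)$, and that of $\mathcal{N}$ is a scalar. The probe is a single odd node. Multiplying terms identifies their roots and adds the root parities. Applying $A$ to an odd term attaches a new odd root and makes the old root even. The claim follows by induction.

Hence $I_r$ is a series of even terms with $2r$ mask factors, summed over the root site. By Wick's theorem, the average is a sum over pairings of these factors. Each nonzero pairing identifies $r$ pairs of nodes, and each identification raises the rank by at most one. A merged node holds an even number of mask factors, so its degree is even. A self-loop gives zero because $A_{vv}=0$. Every remaining contribution is $\Hom(H,G)$ for some $H\in\mathcal{E}_r$. The span of these functions on $\mathcal{D}$ is finite-dimensional, hence closed, so it contains $\mathcal{R}_r$.\qed

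\section{Pulse sequences for a given pattern}

Here we prove Theorem~\ref{main}(b). The single-vertex pattern counts $n$, and is obtained from step 3 below with $r=1$ and all $\hat f_1(\Lambda_\lambda)=1$. We may therefore assume that $H$ has rank exactly $r\ge1$.

\textit{1. Decomposition into hops and merges.---}Orient $H$ along an Euler tour. The result is strongly connected, so it has a spanning tree directed towards a root $o$. Number the non-tree edges $1,\dots,r$, with edge $r$ leaving $o$. Proceeding towards the root, define
\begin{equation}
x_u=\prod_{e\text{ entering }u}(Ay_e)\prod_{\substack{j<r\\ j\text{ leaves }u}}\bar\xi_j .
\end{equation}
Here $y_e=x_w$ if $e$ is a tree edge from $w$, and $y_e=\xi_j$ if $e$ is the non-tree edge $j$. Each $\xi_j$ and each $\bar\xi_j$ occurs once in $\bar\xi_rx_o$. The average $\E\,\xi_{j,v}\bar\xi_{j,v'}=\delta_{vv'}$ attaches the tail of edge $j$ to its vertex, so
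\begin{equation}\label{tree}
\Hom(H,G)=\E\sum_v(\bar\xi_r\,x_o)_v .
\end{equation}
In-degrees equal out-degrees, so each $x_u$ has one more factor $Ay_e$ than factors $\bar\xi_j$. Thus $x_o$ is built from the leaves $\xi_1,\dots,\xi_r$ by \textit{hops} $x\mapsto Ax$ and by $r-1$ \textit{merges} $(x,x')\mapsto\bar\xi_j\,x\,x'$.

Let $\mathcal{S}$ be the finite union of the spectra of the graphs in $\mathcal{D}$. For $\lambda\in\mathcal{S}$, let $\Pi_\lambda$ be the spectral projector of $A$, which is zero if $\lambda$ is not an eigenvalue. Insert $\sum_\lambda\Pi_\lambda=1$ after every leaf and every merge. Each hop becomes multiplication by an element of $\mathcal{S}$. It therefore suffices to obtain Eq.~\eqref{tree} with $x_o$ replaced by a \textit{resolved} expression $x_*$. Such an expression is built from leaves $\Pi_{\kappa_j}\xi_j$ and merges $\Pi_\lambda(\bar\xi_jxx')$, with all eigenvalue labels fixed.

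\textit{2. Multilinear response.---}Give beam $j$ the envelope $a_jf_j+\bar b_j\bar h_j$, with complex amplitudes $a_j,b_j$. Then $\mathcal{R}_r$ is a polynomial in $a,\bar a,b,\bar b$. Its coefficient of $\prod_ja_jb_j$ is a fixed finite linear combination of its values. To compute this coefficient, we may set $\bar a_j=\bar b_j=0$ and work modulo all $a_j^2$ and $b_j^2$. Since $P=0$ gives $\mathcal{N}=0$, the equations become
\begin{align}
\dot\psi&=\Lambda\psi-i\alpha\phi\psi^2+\textstyle\sum_ja_jf_j\xi_j,\nonumber\\
\dot\phi&=\bar\Lambda\phi+i\alpha\psi\phi^2+\textstyle\sum_jb_jh_j\bar\xi_j,\label{split}
\end{align}
with $\Lambda=iJA-\gamma/2$. We write $\Lambda_\lambda=iJ\lambda-\gamma/2$ and $\psi=e^{\Lambda t}u$.

Place the $2r$ functions $f_j,h_j$ in disjoint time windows, with $h_r$ last. Let $\hat f(z)=\int f(t)e^{-zt}dt$. Distinct exponentials are linearly independent on any interval. Hence, in any window, a smooth envelope can be found with any prescribed values of $\hat f$ at finitely many points.

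\textit{3. Three types of pulses.---}Each window starts with $\phi=0$, and $u$ is constant between windows.

\textit{Injection.} Choose $\hat f_j(\Lambda_\lambda)=\delta_{\lambda\kappa_j}$ for $\lambda\in\mathcal{S}$. Then $\phi$ stays zero, and $u\mapsto u+a_j\Pi_{\kappa_j}\xi_j$.

\textit{Mixing.} For $j<r$, impose the notches $\hat h_j(\bar\Lambda_\nu)=0$ for all $\nu\in\mathcal{S}$. The term $\psi\phi^2$ is of order $b_j^2$, so
\begin{equation}
\phi=b_j\sum_\nu y_\nu(t)\,\Pi_\nu\bar\xi_j,\qquad \dot y_\nu=\bar\Lambda_\nu y_\nu+h_j .
\end{equation}
The notches make $y_\nu$ vanish after the window, so $\phi$ returns to zero. Integration by parts gives $(z-\bar\Lambda_\nu)\hat y_\nu(z)=\hat h_j(z)$. The first line of Eq.~\eqref{split} then gives $u\mapsto u+b_jB_j(u,u)$, where
\begin{align}
B_j(u,u')={}&-i\alpha\sum_{\nu,\lambda,\lambda',\lambda''}\frac{\hat h_j(z)}{z-\bar\Lambda_\nu}\nonumber\\
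&\times\Pi_\lambda\big[(\Pi_\nu\bar\xi_j)(\Pi_{\lambda'}u)(\Pi_{\lambda''}u')\big]
\end{align}
and $z=\gamma/2+iJ(\lambda-\lambda'-\lambda'')$. These points $z$ have real part $\gamma/2$, while the notches have real part $-\gamma/2$. The denominators are therefore nonzero, and the values $\hat h_j(z)$ can be chosen freely.

Suppose merge $j$ of $x_*$ has input labels $\lambda',\lambda''$ and output label $\lambda$, and let $z_j$ be the corresponding point. Set $\hat h_j(z_j)=i(z_j-\bar\Lambda_{\kappa_j})/(2\alpha)$, and set $\hat h_j=0$ at all the other points $z$. For fixed input labels, $z$ determines the output label. So for $x$ and $x'$ in the ranges of $\Pi_{\lambda'}$ and $\Pi_{\lambda''}$,
\begin{equation}\label{merge}
2B_j(x,x')=\Pi_\lambda\big[(\chi_j(A)\bar\xi_j)\,x\,x'\big],
\end{equation}
where $\chi_j(\nu)=(z_j-\bar\Lambda_{\kappa_j})/(z_j-\bar\Lambda_\nu)$. Note that $\chi_j(\kappa_j)=1$.

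\textit{Readout.} Choose $\hat h_r(\bar\Lambda_\nu)=e^{\gamma t_{\rm f}}$ for all $\nu$, and take $t_{\rm f}$ after the last window. Since $\Lambda+\bar\Lambda=-\gamma$ and $A$ is symmetric, $I=b_rO(u)$ with $O(u)=\sum_v\bar\xi_{r,v}u_v$.

\textit{4. Selecting one tree.---}Regard the $2r-1$ injection and mixing maps as vector fields acting on functions of $u$. If they are applied in the time order $V_1,\dots,V_{2r-1}$, the multilinear coefficient of $I$ is $(V_1\cdots V_{2r-1}O)(0)$. Each field can be realized in any window. All orderings are therefore available after averaging, and so is any nested commutator that uses each field once.

Let $S_x$ be the constant field with value $x$, and let $Q_j$ be the field $B_j(u,u)$. Then
\begin{equation}
[S_{x'},[S_x,Q_j]]=S_{2B_j(x,x')} .
\end{equation}
Nest this identity along $x_*$ and use Eq.~\eqref{merge}. We obtain the constant field whose value is $x_*$, with $\bar\xi_j$ replaced by $\chi_j(A)\bar\xi_j$ for $j<r$. The replacement does not affect the mask average, because
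\begin{equation}
\E\big[(\Pi_{\kappa_j}\xi_j)(\chi_j(A)\bar\xi_j)^{\mathsf T}\big]=\Pi_{\kappa_j}\chi_j(A)=\Pi_{\kappa_j}.
\end{equation}
Applying this field to $O$ and averaging gives $\E\sum_v(\bar\xi_rx_*)_v$, as required. All envelopes and weights depend on the dataset only through $\mathcal{S}$. The responses and the target are real, so we may take the real parts of the weights.\qed

\section{Betti numbers and completeness}

Here we prove Corollary~\ref{betti}. Let $F$ be a connected simple graph. It has an even number of odd-degree vertices. Pair them, join each pair within a fixed spanning tree, and double the tree edges that are used an odd number of times. This gives an Eulerian pattern with the same homomorphism count as $F$ and with rank at most $|E(F)|$. By Theorem~\ref{main}(b), $\Hom(F,\cdot)$ is available at order at most $n(n-1)/2$ whenever $|V(F)|\le n$.

We next use the standard inversion formulas~\cite{lovasz}. The number of induced copies of $F$ is a linear combination of injective counts of its supergraphs on the same vertices. Each injective count is a linear combination of homomorphism counts of quotients. All these graphs are connected and no larger than $F$. Hence induced counts of connected graphs are available too.

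For an additive invariant $\mu$, define
\begin{equation}
\omega(F)=\sum_{U\subseteq V(F)}(-1)^{|V(F)\setminus U|}\mu(F[U]).
\end{equation}
M\"obius inversion gives $\mu(G)=\sum_{U\subseteq V(G)}\omega(G[U])$. If $F$ is disconnected, $\mu(F[U])$ splits into two terms, each independent of a nonempty set of vertices, so $\omega(F)=0$. Thus $\mu$ is a linear combination of induced counts of connected graphs. Finally, the number of components of a given isomorphism type is additive, and these numbers determine $G$.\qed

\section{The clique threshold}

Here we prove Corollary~\ref{clique}. For odd $k$, the graph $K_k$ is Eulerian. For even $k$, it becomes Eulerian when a perfect matching is doubled. In both cases there are $k\lfloor k/2\rfloor$ edges, so the rank is $r_k$ and Theorem~\ref{main}(b) applies.

For the converse we use Cai--F\"urer--Immerman graphs~\cite{cfi}, in the form and with the parity argument of Roberson~\cite{roberson}. For $b\in\mathbb{F}_2^k$, the graph $G_b$ has vertices $(i,s)$. Here $i\in\{1,\dots,k\}$ is a color, and $s=(s_j)_{j\ne i}$ is a binary vector with $\sum_js_j=b_i$. Two vertices $(i,s)$ and $(j,s')$ are adjacent when $i\neq j$ and $s_j=s'_i$. We compare $b=0$ with $b=e_1=(1,0,\dots,0)$.

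A $k$-clique corresponds to a set of edges of $K_k$ whose degree parities are $b$. For $b=0$ these sets form the cycle space, of dimension $(k-1)(k-2)/2$. For $b=e_1$ there are none.

A homomorphism $H\to G_b$ consists of a proper coloring $\pi$ of $H$ and a solution over $\mathbb{F}_2$ of
\begin{equation}
\sum_{j\ne\pi(u)}s_{u,j}=b_{\pi(u)},\qquad s_{u,\pi(w)}=s_{w,\pi(u)},
\end{equation}
with one equation for each vertex $u$ and each edge $uw$. If the system for $b=e_1$ is consistent, it has as many solutions as the system for $b=0$. So the two counts can differ only if, for some $\pi$, the equations of a vertex set $U$ and an edge set $D$ sum to $0=1$.

In that case, for every $u$ and $j\ne\pi(u)$, the number of $D$-edges from $u$ to color $j$ is odd exactly when $u\in U$. Also, $U$ contains an odd number of vertices of color 1. Counting $D$-edges between colors 1 and $j$ modulo two shows that $U$ contains an odd number of vertices of every color. Hence $H$ has at least $k$ vertices of degree at least $k-1$. If $H$ is Eulerian, these degrees are at least $2\lfloor k/2\rfloor$, and all other degrees are at least 2. Its rank is then
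\begin{equation}
1+\sum_u\Big(\frac{\deg u}{2}-1\Big)\ge r_k .
\end{equation}
By Theorem~\ref{main}(a), all responses of order below $r_k$ agree.

Both graphs are vertex-transitive. Indeed, flipping the bits along an edge set of $K_k$ maps $G_b$ isomorphically to $G_{b+c}$, where $c$ lists the degree parities of that set. Every $c$ of even weight occurs, so any permutation of colors can be corrected to an automorphism. Flips along cycles act transitively within a color, because $K_k$ minus a vertex is connected. The mean PL is therefore uniform on each graph, and agrees site by site below order $r_k$.

The two graphs have equal numbers of vertices and edges. They also have equal $C_j$ for $3\le j<k$, since $r_j<r_k$, and neither has a clique larger than $k$. Their Euler characteristics differ, and hence so does some Betti number.\qed

For $k=4$, a direct count shows that both graphs are strongly regular with parameters $(16,6,2,2)$. They are therefore the rook and Shrikhande graphs~\cite{shrikhande}. The first clique complex consists of eight tetrahedra joined at vertices, and is homotopy equivalent to $K_{4,4}$. The second is a torus. This gives $\beta_1=9$ and $\beta_1=2$.

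\section{Finite power and finitely many shots}

Here we prove Theorem~\ref{shots}. We first estimate any fixed finite combination $\mu$ of homomorphism counts of connected graphs. Constants $c,C>0$ may depend on $\mu$, the device, the noise level, and the integer $q$ below. They do not depend on $n$ or $d$.

\textit{1. A graph-independent identity.---}Let $X$ be the vector field of Eq.~\eqref{split} without the probe, now acting on functions of $(\psi,\phi)$. Its hopping part is
\begin{equation}
X_{\rm hop}=iJ\sum_{u,v}A_{vu}(\psi_u\partial_{\psi_v}-\phi_u\partial_{\phi_v}).
\end{equation}
Define $S_x=\sum_vx_v\partial_{\psi_v}$, $\bar S_y=\sum_vy_v\partial_{\phi_v}$, and
$Z_w=\sum_vw_v(\psi_v\partial_{\psi_v}-\phi_v\partial_{\phi_v})$. Differentiation gives
\begin{gather}
[\bar S_y,[S_x,X]]=-2i\alpha Z_{xy},\nonumber\\
[S_{x'},Z_w]=S_{wx'},\qquad [S_x,X_{\rm hop}]=iJS_{Ax}.\label{lie}
\end{gather}
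The first two identities implement a merge. The third implements a hop, once $X_{\rm hop}$ is isolated.

To isolate it, take two fresh masks $\xi,\xi'$, and put $w=\xi\bar\xi'$ and $w'=\xi'\bar\xi$. The fields $Z_w$ and $Z_{w'}$ are given by the first identity. They commute with the on-site part of $X$. Their double commutator with $X$ multiplies the hopping term between $u$ and $v$ by $(w_u-w_v)(w'_u-w'_v)$. This factor has mean 2 for $u\ne v$, so
\begin{equation}\label{iso}
X_{\rm hop}=\tfrac12\,\E\,[Z_{w'},[Z_w,X]].
\end{equation}

Build $S_{x_o}$ from Eqs.~\eqref{lie} and \eqref{iso}, using fresh masks for every hop. We have $(S_{x_o}\bar S_{\bar\xi_r}I)(0)=\sum_v(\bar\xi_rx_o)_v$. By Eq.~\eqref{tree} and the edge doubling above, $\mu(G)$ is a fixed finite combination of numbers
\begin{equation}\label{word}
\E\,(Y_1\cdots Y_pI)(0),\qquad Y_i\in\{X,S_{\xi_j},\bar S_{\bar\xi_j}\}.
\end{equation}
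Neither the words nor their coefficients depend on $G$. Each mask and its conjugate occur once. Only second moments enter, so the identity holds for phase-only masks.

\textit{2. Bias.---}A word defines a sequence of $p$ operations. For $X$, evolve freely for a time $\theta_i\ge0$. For $S_{\xi_j}$ or $\bar S_{\bar\xi_j}$, apply the kick $\psi\mapsto\psi+\theta_i\xi_j$ with complex $\theta_i$. Then Eq.~\eqref{word} is a mixed derivative of order $p$ of the mean intensity $\bar I$ at $\theta=0$. It uses $\partial/\partial\bar\theta_i$ for the letters $\bar S$, and $\partial/\partial\theta_i$ otherwise.

Let $\vartheta$ list the delays and the real and imaginary parts of the kicks, and continue these to complex values. On the unit ball of the maximum norm, $X$ is bounded by $|J|d+\gamma/2+|\alpha|$. If all $|\vartheta_i|\le\rho:=c/(1+d)$ with $c$ small, the fields stay in this ball throughout the sequence. Hence $\bar I$ is holomorphic in this polydisc, with $|\bar I|\le n$.

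Fix an integer $q\ge1$. Polynomial interpolation gives fixed nodes $\vartheta^{(s)}$ with entries in $[0,1]$, and fixed weights $c_s$, that reproduce the derivative on all polynomials of degree below $p+q$. For $0<\tau\le\rho/2$, Cauchy's estimate bounds the Taylor remainder of $\bar I$ at $\tau\vartheta^{(s)}$ by $2n(\tau/\rho)^{p+q}$. Thus $\tau^{-p}\sum_sc_s\bar I(\tau\vartheta^{(s)})$ differs from Eq.~\eqref{word} by at most
\begin{equation}
Cn\,\tau^q\rho^{-p-q}.
\end{equation}
Since $\tau,\rho\le1$, we may take $p$ to be the largest word length in all bounds.

\textit{3. Fluctuations.---}Change all the masks at one site. Each kick increases the $\ell^1$ distance between the two solutions by at most $4\rho$. In the unit ball, the equation has $\ell^1$ Lipschitz constant at most $|J|d+\gamma/2+3|\alpha|$, and it acts for a total time at most $p\rho$. By Gr\"onwall's inequality, $I$ changes by at most $C$.

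The bounded-differences inequality~\cite{mcdiarmid} now makes $I$ sub-Gaussian with variance proxy $Cn$, and the detector noise preserves this. With $M$ shots per setting, the real part of the estimator has variance proxy $Cn\tau^{-2p}/M$. For a target error $\Delta\le n$, choose
\begin{equation}\label{cost}
\tau=c\Big(\frac{\Delta}{n}\Big)^{1/q}\rho^{1+p/q},\qquad
M=\Big\lceil\frac{Cn\ln(2/\delta)}{\Delta^2\tau^{2p}}\Big\rceil .
\end{equation}
The bias is then at most $\Delta/2$. The fluctuation exceeds $\Delta/2$ with probability at most $\delta$.

For part (a), take $\mu=C_k$ and $\Delta=1/3$. Since we may take $d\le n$, Eq.~\eqref{cost} is polynomial in $n$. For fixed $d$ it gives $M=O(n^{1+2p/q}\ln(2/\delta))$, and we choose $q\ge2p/\zeta$.

\textit{4. Betti numbers.---}For part (b) we use L\"uck's approximation argument~\cite{luck}, which also underlies Elek's testability theorem~\cite{elek}. Let $L$ be the Hodge Laplacian on $j$-simplices, so that $\beta_j=\dim\ker L$. It is a positive semidefinite integer matrix of size $N\le2^dn$. Its norm is bounded by some $K\ge2$ that depends only on $d$.

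The product of the nonzero eigenvalues of $L$ is a positive integer. For $0<s<1$, at most $N\ln K/\ln(1/s)$ of them can therefore lie in $(0,s]$. It follows that
\begin{equation}
0\le\tr(1-L/K)^\ell-\beta_j\le N\Big[\frac{\ln K}{\ln(1/s)}+e^{-\ell s/K}\Big].
\end{equation}
Choose $s$, and then $\ell$, so that the right side is at most $\zeta n/2$. Both choices are independent of $n$.

The trace is a weighted sum over closed walks on simplices. Each walk covers a connected set of at most $j+1+\ell$ vertices. The total weight of the walks that cover a given set depends only on the subgraph it induces. The trace is thus a fixed combination of connected induced counts, and hence of connected homomorphism counts. Taking it as $\mu$, with $\Delta=\zeta n/2$, makes $\tau$ independent of $n$ and gives $M=O(1+n^{-1}\ln(2/\delta))$.\qed

\end{document}
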